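# Beyond Gibbs-type priors: a Pitman–Koopman–Darmois theorem for species sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibbs-type partitions and product-form feature allocations are tractable because they predict the unseen from two numbers: the sample size and the number of observed types. We ask which priors arise when an arbitrary summary of $O(\log n)$ bits is allowed instead. For infinitely many species, and under a regularity condition on the summary, they are exactly the Gibbs-type priors reweighted by symmetric polynomials of bounded degree, possibly with dust. We also determine all priors whose discovery probability uses only the rare-species counts of Good–Turing theory, and show that no prior with a short summary can learn a power-law exponent. Finally, we solve the product-form problem for feature allocations posed by Battiston, Favaro, Roy and Teh.

## 1. Introduction

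### Previous results

Gnedin and Pitman [9] classified the exchangeable partitions with probability function $V_{n,k}\prod_i W_{n_i}$, now called Gibbs-type. De Blasi et al. [7] characterized them by the property that the probability of a new species depends only on the sample size $n$ and the number $k$ of observed species; see also [1].

Battiston, Favaro, Roy and Teh [2] proved the analogue of [9] for feature allocations with probability function $V_{n,k}\prod_l W_{m_l}U_{n-m_l}$. They found only mixtures of known models. They asked for "larger but still tractable classes", and suggested the form $V_{n,k}\prod_l W_{n,m_l}$. Beraha, Camerlenghi and Ghilotti [3] showed that a regular feature model predicts new features from $(n,k)$ alone exactly when it is mixed Poisson or mixed binomial.

These characterizations fix the summary $(n,k)$ in advance. Camerlenghi, Corradin and Ongaro [6] constructed priors that also use the number of singletons, by adding dust to a Gibbs-type prior. I know of no converse for that summary, or for any richer one. Here we treat the summary itself as unknown, as the Pitman–Koopman–Darmois theorem does in parametric statistics.

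### Setting

By Kingman's theorem, an exchangeable partition arises by sampling from a random vector $P=(P_0;P_1\ge P_2\ge\cdots)$ with sum one. The *dust* $P_0$ is the probability of drawing a species that never recurs. The law $\mu$ of $P$ is the *prior*.

**For partitions we assume throughout that almost surely $P_i>0$ for all $i\ge1$.** Some such assumption is needed: with boundedly many species, finitely many moments determine the counts, whatever the prior.

A sample gives a multiset $\lambda$ of positive counts. Write $n=|\lambda|$ for their sum, $K$ for their number, $M_j$ for the number equal to $j$, and $S_d=\sum_i\lambda_i^d$. Let $p(\lambda)>0$ be the probability of a specified partition with these counts, with $p(\emptyset)=1$.

A *statistic* is any function $T(\lambda)$ that determines $n$.

- $T$ is **sufficient** if the posterior law of the dust and the unseen frequencies depends on $\lambda$ only through $T(\lambda)$.
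- $T$ is **small** if it takes $n^{O(1)}$ values on samples of size at most $n$.
- $T$ **hides** the count $j$ if, for some $k$, the following set has positive lower density in $\mathbb N^k$:
$$\{\lambda\in\mathbb N^k:\ T(\lambda)=T(\lambda')\text{ for some }\lambda'\text{ having a part }j\}.$$

Hiding says that $T$ does not almost always certify the absence of the count $j$. It is our regularity condition, and it excludes statistics that encode the individual counts. We show that moment statistics hide every $j\ge2$.

Let $G_{\alpha,s}$, for $0\le\alpha<1$ and $s>0$, be the extreme Gibbs laws. Thus $G_{0,s}$ is Poisson–Dirichlet with parameter $s$. For $\alpha>0$, $G_{\alpha,s}$ is $\mathrm{PD}(\alpha,0)$ conditioned to have $\alpha$-diversity $s$.

Put $q_j(x)=\sum_{i\ge1}x_i^j$ for $j\ge2$. Let $\mathcal P_D$ be the real span of the products $q_{j_1}\cdots q_{j_l}$ with $j_1+\dots+j_l\le D$, including constants.

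**Definition.** A prior is *polynomial Gibbs*, of index $\alpha\in[0,1)$ and degree at most $D$, if it can be generated as follows.

1. Draw $(w,s,H)$ from any law such that $w\in[0,1)$, $s>0$, and $H\in\mathcal P_D$ is a probability density relative to $G_{\alpha,s}$.
2. Draw $x$ from $H(x)\,G_{\alpha,s}(dx)$.
3. Set $P_0=w$ and $P_i=(1-w)x_i$.

### New results

**Theorem 1.** *The following are equivalent.*

*(a) Some sufficient statistic is small and hides infinitely many counts.*

*(b) For some $d\ge1$ and some $r_n=o(n)$, the statistic $(n,K,S_2,\dots,S_d,M_1,\dots,M_{r_n})$ is sufficient.*

*(c) For some $d\ge1$, the statistic $(n,K,M_1,S_2,\dots,S_d)$ is sufficient.*

*(d) The prior is polynomial Gibbs.*

*A polynomial Gibbs prior of index $\alpha$ and degree at most $D$ satisfies*
$$p(\lambda)=V(n,K,M_1,S_2,\dots,S_D)\prod_i(1-\alpha)_{\lambda_i-1},\tag{1}$$
*where $(x)_m$ is the rising factorial. If (b) holds with $d=1$, one can take $D=0$.*

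Condition (a) assumes no additivity, product form or smoothness. The Gibbs weights, the moments and the polynomial density are all consequences.

The class is strictly larger than the Gibbs class, even without dust. For example, reweighting the Pitman–Yor law $\mathrm{PD}(\alpha,\theta)$ by $1+cq_2$, with $c\ge-1$, gives
$$p(\lambda)\ \propto\ p_{\alpha,\theta}(\lambda)\left[1+c\,\frac{\sum_i(\lambda_i-\alpha)_2+(1-\alpha)(\theta+K\alpha)}{(\theta+n)_2}\right].$$

For rare-species counts, a hypothesis on the next observation alone is enough.

**Theorem 2.** *Fix $r\ge1$.*

*(i) The probability that the next observation is a new species depends only on $(n,K,M_1,\dots,M_r)$ if and only if the prior is polynomial Gibbs of degree zero.*

*(ii) It depends only on $(n,M_1,\dots,M_r)$ if and only if, in addition, $\alpha=0$ and $s$ is constant.*

So the priors that use the same information as the Good–Turing estimator $M_1/n$ are exactly the Dirichlet processes with an independent random amount of dust.

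The next result needs no hiding condition. Let $\mathcal R$ be the event that $P_0=0$ and $(P_i)$ is regularly varying with index $-1/a$, for some random $a\in(0,1)$.

**Theorem 3.** *If a small sufficient statistic exists, then $a$ is almost surely constant on $\mathcal R$. If the law of $a$ on $\mathcal R$ is not finitely supported, then every sufficient statistic, together with $K$, determines $\lambda$.*

For feature allocations, let $\pi_n(m_1,\dots,m_k)$ be the exchangeable feature probability function (EFPF), as in [2]. Broderick, Pitman and Jordan [5, Section 6] showed that a consistent allocation has an EFPF exactly when it is generated as follows. Draw summable frequencies $(p_i)$ in $(0,1]$ and a rate $c\ge0$ from some joint law. Given these, each individual independently takes feature $i$ with probability $p_i$, and takes a Poisson$(c)$ number of private features.

**Theorem 4.** *Fix $r\ge1$. A consistent EFPF has the form*
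$$\pi_n(m_1,\dots,m_k)=V_n(k,M_1,\dots,M_r)\prod_l W_{n,m_l},\qquad V,W\ge0,\tag{2}$$
*if and only if, given $c$, the frequencies form a mixed Poisson or mixed binomial process based on a nonrandom measure $\rho$ with $\int p\,\rho(dp)<\infty$. It has the form $V_{n,k}\prod_l W_{n,m_l}$ if and only if, in addition, either $c=0$ almost surely, or $\rho$ can be scaled so that, given $c$, the frequencies are Poisson with intensity $c\rho$.*

The last statement answers the question in [2, Section 3]. Its case $c=0$ is the product-form counterpart of [3].

I do not know whether hiding can be dropped from Theorem 1(a). For features, I do not classify statistics beyond those in (2).

**Method.** Deleting a species defines commuting operators on measures. Because the frequencies sum to one, the identities these operators satisfy on $\mu$ form a differential ideal. A small sufficient statistic makes the localized quotient algebra finitely generated. Its reduced part yields the Gibbs weights, and its nilpotent part yields the polynomial density.

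## 2. Preliminaries

### Deletion operators

Let $\mathcal X$ be the set of $x=(x_0;x_1\ge x_2\ge\cdots>0)$ with $x_0\ge0$ and $|x|:=\sum_{i\ge0}x_i\le1$. Write $x\setminus i$ for $x$ with the entry $x_i$ deleted, without renormalizing. For a finite complex measure $\nu$ on $\mathcal X$, define $y_j\nu$ by
$$\int g\,d(y_j\nu)=\int\Big[\sum_{i\ge1}x_i^j\,g(x\setminus i)+\mathbf 1_{j=1}\,x_0\,g(x)\Big]\nu(dx).$$
These operators commute. Put $y^\lambda=\prod_i y_{\lambda_i}$. Then $y^\lambda\mu$ has total mass $p(\lambda)$, and $y^\lambda\mu/p(\lambda)$ is the posterior law of the dust and the unseen frequencies. Write $p_x(\lambda)$ for the total mass of $y^\lambda\delta_x$.

For a measure $\nu$ on $\{|x|=1\}$, define the Campbell measure $C_k^\nu$ by
$$\int F\,dC_k^\nu=\int\sum_{i_1,\dots,i_k\ge1\text{ distinct}}F(u,\eta)\,\nu(dx),$$
where
$$t=\sum_l x_{i_l},\qquad u=(x_{i_1},\dots,x_{i_k})/t,\qquad \eta=x\setminus\{i_1,\dots,i_k\}.$$
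Note that $t=1-|\eta|$ and $x=\eta\cup tu$. On the open simplex put $\omega_k(du)=\prod_i u_i^{-1-\alpha}\,du$.

### Published results used

**(G1)** [9, Theorem 12.] Suppose $p(\lambda)=V_{n,K}\prod_i(1-\alpha)_{\lambda_i-1}$ with $\alpha<1$, and there are almost surely infinitely many positive frequencies. Then $\alpha\ge0$ and the prior is a mixture of the laws $G_{\alpha,s}$.

**(G2)** [13.] Put $\varsigma(x)=\Gamma(1-\alpha)\lim_i i\,x_i^\alpha$ if $\alpha>0$, and $\varsigma(x)=\lim_i i/\log(1/x_i)$ if $\alpha=0$. Under $G=G_{\alpha,s}$ we have $\varsigma=s$ almost surely, and
$$C_k^G(du,d\eta)=\omega_k(du)\int_0^1 f_k(t)\,\Lambda_{s,t}(d\eta)\,dt.\tag{3}$$
Here $f_k>0$, and $\Lambda_{s,t}$ is the law of $(1-t)x$ for $x\sim G_{\alpha,\,s(1-t)^{-\alpha}}$. Formula (3) is the Palm formula for the underlying stable or gamma Poisson process.

**(U)** A bounded holomorphic function on a product of $k$ right half-planes vanishes identically if it vanishes on a subset of $\mathbb N^k$ of positive lower density. This is due to Korevaar–Hellerstein, Ronkin and Berndtsson; see [4].

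**(V)** Vinogradov's mean value theorem [14, Theorem 1.2]. If $d\ge3$ and $l=d^2+d+1$, the system $\sum_{i\le l}x_i^m=\sum_{i\le l}z_i^m$, $1\le m\le d$, has $O(N^{2l-d(d+1)/2})$ solutions in $\{1,\dots,N\}$.

**(D)** [12, Chapter I.] In a commutative $\mathbb C$-algebra with a derivation, the radical of a differential ideal is differential, and so are the minimal primes over it.

### Uniqueness and sufficiency

**Lemma 5.** *A finite complex measure $\nu$ on $\mathcal X$ is zero in either of these cases:*

*(i) every $y^\lambda\nu$, including $\nu$ itself, has total mass zero;*

*(ii) $y^\lambda\nu=0$ for all $\lambda$ in a subset of $\mathbb N^k$ of positive lower density.*

*Proof.* (i) Put $q_1=|x|$, and let $e_i$ be the $i$th unit vector. Then
$$q_j(x)\,p_x(\lambda)=p_x(\lambda\cup j)+\sum_i p_x(\lambda+je_i).$$
So $\nu$ annihilates every polynomial in the $q_j$. These bounded functions generate the Borel sets, hence $\nu=0$.

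(ii) Discard the tuples containing a 1. For bounded $g$, the function
$$z\mapsto\int\sum_{i_1,\dots,i_k\text{ distinct}}\ \prod_l x_{i_l}^{z_l}\;g(x\setminus\{i_1,\dots,i_k\})\,\nu(dx)$$
is bounded and holomorphic on $\{\operatorname{Re}z_l>1\}$. It vanishes by (U). Moments determine measures on $[0,1]^k$, so the joint measure of the deleted entries and the remainder, weighted by $\prod_l x_{i_l}^2$, is zero. Reassembling $x$ gives $p_x(2,\dots,2)\,\nu(dx)=0$, and $p_x(2,\dots,2)>0$. ∎

For additive statistics, sufficiency has two familiar forms.

**Proposition 6.** *Let $T(\lambda)=(n,\sum_i\phi(\lambda_i))$, with $\phi$ taking values in an abelian group. The following are equivalent:*

*(i) $T$ is sufficient;*

*(ii) for every $m$, the posterior mean number of new species in $m$ further draws depends only on $T$;*

*(iii) $p(\lambda)=V(T(\lambda))\prod_i W_{\lambda_i}$ for some positive $V$ and $W$.*

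*Proof.* Put $a_j(\lambda)=p(\lambda\cup j)/p(\lambda)$. By inclusion–exclusion, the mean in (ii) is $\sum_{j\ge1}(-1)^{j-1}\binom mj a_j(\lambda)$. So (ii) says that every $a_j$ is a function of $T$. By telescoping, this is equivalent to
$$p(\lambda\cup\kappa)/p(\lambda)\ \text{ is a function of }T(\lambda),\text{ for every }\kappa.\tag{4}$$
Lemma 5(i) shows that (4) is equivalent to (i). Clearly (iii) implies (4).

Conversely, view multisets as multiplicity vectors in $\mathbb Z^{(\mathbb N)}$. By (4), the map $\lambda-\lambda'\mapsto p(\lambda)/p(\lambda')$ is a well-defined homomorphism from $\ker T$ to $\mathbb R_{>0}$. This group is divisible, so the homomorphism extends to $\mathbb Z^{(\mathbb N)}$. Its values on the basis vectors are the weights $W_j$. ∎

## 3. The direct implications in Theorem 1

**(d) implies (c) and (1).** Let $p^0$ be the probability function of $H\,G_{\alpha,s}$. For $\lambda$ with $k$ parts,
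$$p^0(\lambda)=\int t^n u^\lambda\,H(\eta\cup tu)\,dC_k^G.$$
The function $u\mapsto H(\eta\cup tu)$ is a symmetric polynomial of degree at most $D$. Also
$$\int u^{\lambda+a}\,\omega_k(du)=\frac{\prod_i\Gamma(\lambda_i-\alpha)\,(\lambda_i-\alpha)_{a_i}}{\Gamma(n+|a|-k\alpha)}.\tag{5}$$
By (3), for fixed $n$ and $k$ the ratio $p^0(\lambda)/\prod_i(1-\alpha)_{\lambda_i-1}$ is a symmetric polynomial in $\lambda$ of degree at most $D$. It is therefore a function of $(n,K,S_2,\dots,S_D)$. Adding dust gives
$$p(\lambda)=\sum_{i=0}^{M_1}\binom{M_1}{i}w^i(1-w)^{n-i}\,p^0(\lambda\text{ with }i\text{ singletons removed}).\tag{6}$$
This has the form (1), and mixing preserves that form. Proposition 6 gives (c).

**(b) is equivalent to (c), with the same $d$.** Clearly (c) implies (b). Assume (b), and let $\lambda,\lambda'$ have no singletons and the same $(n,K,S_2,\dots,S_d)$. Add an integer $z$ to every part. These statistics remain equal. For large $z$, all parts exceed $r_{n+Kz}$, so
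$$p(\lambda'+z)\,y^{\lambda+z}\mu=p(\lambda+z)\,y^{\lambda'+z}\mu.$$
Integrated against a bounded function, both sides are bounded and holomorphic on $\operatorname{Re}z>-1$. By (U) the identity holds at $z=0$. Applying powers of $y_1$ restores any common number of singletons.

**(c) implies (a).** We may take $d\ge3$. The statistic is small, and we show that it hides each $j\ge2$. This is a weak form of the Hilbert–Kamke theorem.

Put $\phi(x)=(x,\dots,x^d)$, $b=d(d+1)/2$ and $\mathrm e(t)=e^{2\pi it}$. Let $X$ be uniform on $\{2,\dots,N\}$, and put $f(\xi)=\mathbb E\,\mathrm e(\xi\cdot\phi(X))$ for $\xi\in[0,1]^d$. By (V) and Cauchy–Schwarz respectively,
$$\int|f|^{2l}\le CN^{-b},\qquad \int|f|^{2k}\ge k^{-d}N^{-b}.$$

Suppose $f(\xi)=|f(\xi)|\,\mathrm e(\theta)$ with $|f(\xi)|\ge1-\varepsilon$. Put $R(x)=\xi\cdot\phi(x)-\theta$, and let $\|\cdot\|$ be distance to the nearest integer. Then $\mathbb E\|R(X)\|=O(\sqrt\varepsilon)$. Since $R$ has degree at most $d$,
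$$\|R(j)\|\le\sum_{i=1}^{d+1}\binom{d+1}{i}\|R(j+ih)\|.$$
Averaging over $1\le h\le N/(2d+2)$ gives $\|R(j)\|=O_d(\sqrt\varepsilon)$ for large $N$. Fix $\varepsilon$ so small that $\operatorname{Re}[f(\xi)\,\mathrm e(-\xi\cdot\phi(j))]\ge\frac12$ whenever $|f(\xi)|\ge1-\varepsilon$.

For independent copies $X_i,X_i'$ of $X$ and $k\ge2l$,
$$\begin{aligned}
\mathbb P\Big(\sum_{i\le k+1}\phi(X_i)=\phi(j)+\sum_{i\le k}\phi(X_i')\Big)
&=\int|f|^{2k}f\;\mathrm e(-\xi\cdot\phi(j))\,d\xi\\
&\ge\Big[\tfrac12k^{-d}-\tfrac32C(1-\varepsilon)^{2k-2l}\Big]N^{-b}.
\end{aligned}$$
Fix $k$ so large that the bracket is positive. Given the $X_i$, the conditional probability of this event is at most $\int|f|^k\le CN^{-b}$. Hence a proportion of the tuples $(X_i)$ bounded away from zero admits a solution $(X_i')$. So $j$ is hidden.

It remains to prove that (a) implies (d).

## 4. The differential algebra of a prior

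Let
$$I=\{f\in\mathbb C[y_1,y_2,\dots]:f\mu=0\},\qquad A=\mathbb C[y_1,y_2,\dots]/I.$$
Let $\partial$ be the derivation with $\partial y_j=y_{j+1}$, and let $\mathsf m$ multiply measures by $1-|x|$. The definition of $y_j$ gives $\mathsf m y_j-y_j\mathsf m=y_{j+1}$. Since $\mathsf m\mu=0$, we get $(\partial f)\mu=\mathsf m f\mu$. Thus $I$ is a differential ideal, and $\partial$ acts on $A$.

Assume that a small sufficient statistic exists. Write $\lambda\sim\lambda'$ if the two samples have the same $n$, the same $K$ and the same posterior. Then $y^\lambda=c\,y^{\lambda'}$ in $A$, with $c>0$. For some integer $C$, there are at most $n^C$ classes of size at most $n$, for $n\ge2$.

If $\lambda\sim\lambda'$ are distinct, call the multiplicity vector $v=\lambda-\lambda'$ a *relation*. Counting multisets whose multiplicities are at most $N$, and letting $N\to\infty$, shows:

**(P)** For every finite $J\subset\mathbb N$ with $|J|>C$, there are distinct $\lambda\sim\lambda'$ with all parts in $J$.

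### 4.1 Tame sequences

Call a complex sequence $\ell$ *tame* if $\sum_i\ell(\lambda_i)$ takes $n^{O(1)}$ values for $|\lambda|\le n$. Tame sequences form a vector space. It contains the polynomials and the sequences with finitely many values, so changing finitely many terms is harmless. It is closed under the shift, and hence under $\Delta\ell(j)=\ell(j+1)-\ell(j)$.

The next lemma is a simple case of the principle that higher convexity forces many sums; compare [10].

**Lemma 7.** *Suppose there are $m_0$ and an infinite set of $j$ along which, for each fixed $m\ge m_0$, eventually*
$$\Delta^m\ell(j)\ne0\qquad\text{and}\qquad \Delta^{m+1}\ell(j)/\Delta^m\ell(j)=O(1/j).$$
*Then $\ell$ is not tame. In particular, $\log(j-\alpha)$ is not tame, and neither is $\log(j-\alpha)-\log(j-\alpha')$ for complex $\alpha\ne\alpha'$.*

*Proof.* Fix $L$ and consider the numbers $\sum_{m=m_0}^{m_0+L-1}c_m\Delta^m\ell(j)$, with integers $0\le c_m\le\sqrt j$. For large $j$ in the given set they are distinct, because the first nonzero term of a difference dominates the rest.

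Each is a difference of two sums $\sum_i\ell(\lambda_i)$ with $|\lambda|\le j^2$. Tameness would give $j^{L/2}\le j^{C'}$ with $C'$ independent of $L$, which is impossible.

For the two examples and $m\ge1$, $\Delta^m\ell(j)$ is asymptotic to a nonzero multiple of $j^{-m}$ and $j^{-m-1}$ respectively. ∎

For the rest of Sections 4 and 5, assume (a).

### 4.2 Finite generation

**Lemma 8.** *No $y_j$ is a zero divisor in $A$. The algebra $B=A[y_1^{-1},y_2^{-1},\dots]\supset A$ is finitely generated over $\mathbb C$.*

*Proof.* Suppose $j$ is hidden and $y_jf\mu=0$. For a set of $\lambda$ of positive lower density, $y^\lambda$ is a multiple of $y_j$ in $A$, so $y^\lambda f\mu=0$. Lemma 5(ii) gives $f\mu=0$. Thus $y_j$ is not a zero divisor.

Choose a set $J$ of $C+1$ hidden counts, and put $B_1=A[y_j^{-1}:j\in J]\supset A$. By (P), there is a relation $v$ supported in $J$ for which $\prod_j y_j^{v_j}$ is a scalar in $B_1$. Differentiating gives
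$$\sum_j v_j\,y_{j+1}/y_j=0.\tag{7}$$
Let $m$ be the largest index with $v_m\ne0$. By (7), the algebra generated by $y_1,\dots,y_m$ and the $y_j^{-1}$ with $v_j\ne0$ contains $y_{m+1}$. It is therefore closed under $\partial$, and contains every $y_j$. So $B_1$ is finitely generated, and hence Noetherian.

Suppose some $y_i$ is a zero divisor. The elements of $B_1$ killed by a power of $y_i$ form a nonzero differential ideal $\mathfrak t$. Its annihilator is differential, and contains a power of $y_i$ because $\mathfrak t$ is finitely generated. By (D), the radical of the annihilator contains $\mathfrak a=(y_i,y_{i+1},\dots)$.

Since $\mathfrak a$ is finitely generated, some power of $\mathfrak a$ kills $\mathfrak t$. Hence $\mathfrak a$ kills a nonzero element of $B_1$. After clearing denominators, this contradicts Lemma 5(ii) with $k=1$.

Finally, take a maximal set $J_0$ that contains the support of no relation. By (P), $|J_0|\le C$. For each $j\notin J_0$, some nonzero power of $y_j$ is a scalar times a Laurent monomial in $(y_i)_{i\in J_0}$. Therefore $B=B_1[y_i^{-1}:i\in J_0]$. ∎

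### 4.3 The reduced part

Let $\mathfrak n$ be the nilradical of $B$. It is a nilpotent differential ideal. The units $R_j=y_{j+1}/y_j$ satisfy
$$R_{j+1}=R_j+\partial R_j/R_j.\tag{8}$$
Equation (7) holds in $B$ for every relation. By (P), the $R_j$ therefore span a finite-dimensional space.

**Lemma 9.** *There are a real $\alpha$ and a unit $\sigma$ such that $R_j\equiv(j-\alpha)\sigma\pmod{\mathfrak n}$ for all large $j$.*

*Proof.* Fix one of the finitely many minimal primes $\mathfrak p$, and work in the differential domain $B/\mathfrak p$.

First, the $R_j$ lie in finitely many proportionality classes. To see this, take a normal projective completion of the normalization of $\operatorname{Spec}(B/\mathfrak p)$. A unit has zeros and poles only on the finitely many boundary divisors, and its orders there determine it up to a scalar. Each order takes finitely many values on a finite-dimensional space, since elements with distinct orders are linearly independent.

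So there are $j<j'$ and scalars $c,c'$ with $R_{j'}=cR_j$ and $R_{j'+1}=c'R_{j+1}$. By (8),
$$(c'-1)R_{j+1}=(c-1)R_j.$$
If $c=1$, then (8) makes $(R_i)$ eventually periodic. Otherwise $R_{j+1}=(1+\gamma)R_j$ for a scalar $\gamma$, and $\partial R_j=\gamma R_j^2$. Induction in (8) gives $R_{j+i}=(1+i\gamma)R_j$.

Thus each minimal prime has one of two types. Either $(R_j)$ is eventually *periodic*, or it is eventually *linear*: $R_j=(j-\alpha_{\mathfrak p})\sigma_{\mathfrak p}$, with $\alpha_{\mathfrak p}\in\mathbb C$ and $\sigma_{\mathfrak p}$ a unit.

Now take homomorphisms $\chi,\chi':B\to\mathbb C$ vanishing on two minimal primes. The ratio $\chi(y^\lambda)/\chi'(y^\lambda)$ depends only on the class of $\lambda$. So $\prod_i\chi(R_{\lambda_i})/\chi'(R_{\lambda_i})$ takes polynomially many values. It follows that any logarithm of $\chi(R_j)/\chi'(R_j)$ with bounded imaginary part is tame. By Lemma 7, either all minimal primes are periodic, or all are linear with the same $\alpha$.

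Suppose all are periodic, with common period $b$. For large $j$, the element $f=y_jy_{j+2b}-y_{j+b}^2$ is nilpotent, say $f^e=0$. But the total mass of $f^e\mu$ is
$$2^{-e}\,\mathbb E\sum\prod_{l=1}^e(P_{i_l}P_{i_l'})^j\,(P_{i_l}^b-P_{i_l'}^b)^2,$$
where the sum is over $2e$ distinct indices. This is positive, because the frequencies take infinitely many values. That is a contradiction.

So all minimal primes are linear. Complex conjugation preserves $I$ and permutes the minimal primes, so their common $\alpha$ is real. Take $\sigma=R_{j_0}/(j_0-\alpha)$ for a sufficiently large $j_0>\max(\alpha,1)$. ∎

### 4.4 The nilpotent part

By Lemma 9, for $j\ge j_0$ we can write
$$y_j=\Gamma(j-\alpha)\,g\,\sigma^jh_j,\qquad h_j\in1+\mathfrak n,\qquad h_{j_0}=h_{j_0+1}=1,\tag{9}$$
with $g$ a unit.

**Lemma 10.** *For all large $j$, $h_j-1$ agrees with a polynomial in $j$ whose coefficients lie in $\mathfrak n$.*

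*Proof.* If $\lambda\sim\lambda'$ have all parts at least $j_0$, then $\prod_ih_{\lambda_i}$ and $\prod_ih_{\lambda_i'}$ are proportional. Both lie in $1+\mathfrak n$, so they are equal. Hence $\sum_i\log h_{\lambda_i}$ depends only on the class of $\lambda$, where the logarithm is a finite series. So the elements $\log h_j$ span a finite-dimensional space, by (P), and their scalar coordinates are tame sequences.

Put $\mathcal L\psi(j)=(j-\alpha)\Delta\psi(j)$. The identity $\partial y_j=y_{j+1}$ becomes
$$\sigma\,\mathcal Lh_j=\partial h_j+(b_0+b_1j)h_j,\qquad b_0=\frac{\partial g}{g}+\alpha\sigma,\qquad b_1=\frac{\partial\sigma}{\sigma}-\sigma.\tag{10}$$
Reducing modulo $\mathfrak n$ shows that $b_0,b_1\in\mathfrak n$.

We prove by induction on $e$ that $h_j$ is eventually polynomial modulo $\mathfrak n^e$. This is clear for $e=1$. Assume it for $e$. Then both
$$h_j-\log h_j=1+\tfrac12(h_j-1)^2-\cdots\qquad\text{and}\qquad(b_0+b_1j)h_j$$
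are eventually polynomial modulo $\mathfrak n^{e+1}$.

Let $\mathcal Q$ be the space of eventually polynomial scalar sequences. Let $\mathcal E$ be spanned by $\mathcal Q$ and the sequences $\xi(h_j)$, where $\xi$ ranges over linear functionals on $B$ that vanish on $\mathfrak n^{e+1}$. By the preceding observations, $\mathcal E$ consists of tame sequences and $\mathcal E/\mathcal Q$ is finite-dimensional. Since $\partial$ preserves $\mathfrak n^{e+1}$, equation (10) shows that $\mathcal L$ acts on $\mathcal E/\mathcal Q$.

If this quotient is nonzero, it contains an eigenvector. So some tame $\psi\notin\mathcal Q$ satisfies $\mathcal L\psi-\beta\psi\in\mathcal Q$. Choose $m_0>|\beta|$ larger than the degree of this polynomial. Applying $\Delta^m$, for $m\ge m_0$, gives
$$(j+m-\alpha)\,\Delta^{m+1}\psi(j)=(\beta-m)\,\Delta^m\psi(j)$$
for all large $j$. Since $\psi\notin\mathcal Q$, we have $\Delta^{m_0}\psi(j)\ne0$ infinitely often. This contradicts Lemma 7.

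Hence $\mathcal E=\mathcal Q$. The finitely many coordinates of $\log h_j$ modulo $\mathfrak n^{e+1}$ are thus eventually polynomial, and so is $h_j$ modulo $\mathfrak n^{e+1}$. The induction ends because $\mathfrak n$ is nilpotent. ∎

Write $h_j=1+U(j)$ for $j\ge j_1\ge j_0$. If $\mathfrak n^e=0$, the product $\prod_i(1+U(\lambda_i))$ has total degree at most $D=e\deg U$, whatever the number of factors. Take $D=0$ if $U=0$. Since $A\subset B$, equation (9) gives the following.

**Proposition 11.** *For all $n$ and $k$, the measure-valued function*
$$\lambda\mapsto y^\lambda\mu\Big/\prod_i\Gamma(\lambda_i-\alpha)$$
*agrees on $\{\lambda\in\mathbb N^k:|\lambda|=n,\ \lambda_i\ge j_1\}$ with a polynomial of degree at most $D$.*

If $(n,K,M_1)$ is sufficient, then $(j,j+2)\sim(j+1,j+1)$ for $j\ge j_0$. So $h_jh_{j+2}=h_{j+1}^2$, and (9) gives $h_j=1$ for all $j\ge j_0$. In this case $D=0$.

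## 5. Recovering the prior

### Step 1: finitely many frequencies, given the rest

Let $k\ge D+2$. We claim that
$$C_k^\mu(du,d\eta)=Q_\eta(u)\,\omega_k(du)\,m_k(d\eta),\tag{11}$$
where $m_k$ is $\sigma$-finite and $Q_\eta$ is a nonzero, nonnegative, symmetric polynomial on the simplex, of degree at most $D$.

Disintegrate the finite measure $\prod_i(tu_i)^{j_1}\,C_k^\mu$ over $\eta$, with conditional laws $\gamma_\eta(du)$. By Proposition 11, for almost every $\eta$ and every $N$, the function
$$a\mapsto\frac{\int u^a\,\gamma_\eta(du)}{\prod_i\Gamma(a_i+j_1-\alpha)},\qquad a\in\mathbb N_0^k,\quad |a|=N,\tag{12}$$
is polynomial of degree at most $D$.

By (5), the same holds with $Q(u)\prod_iu_i^{j_1}\,\omega_k(du)$ in place of $\gamma_\eta$, for any polynomial $Q$ of degree at most $D$ on the simplex. For $N\ge D$, the map from $Q$ to the resulting function (12) is injective. Indeed, moments of order $N$ determine all lower moments, so if they vanish then the integral of $Q^2$ vanishes. The target has dimension at most that of the source, so the map is onto.

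Thus some $Q_N$ reproduces the moments of $\gamma_\eta$ up to order $N$. Injectivity at order $D$ shows that $Q_N$ does not depend on $N$. Moments determine $\gamma_\eta$, so (11) follows. Symmetry comes from that of $C_k^\mu$.

Moreover, $\int\prod_i(tu_i)\,dC_k^\mu\le1$. So $Q_\eta\prod_iu_i^{-\alpha}$ is integrable for almost every $\eta$. If $\alpha\ge1$, then $Q_\eta$ vanishes on all $k$ facets and has degree at least $k>D$. Hence $\alpha<1$.

### Step 2: a single polynomial

The map $H\mapsto(u\mapsto H(\eta\cup tu))$ is a linear bijection from $\mathcal P_D$ onto the symmetric polynomials of degree at most $D$ on the simplex. This follows from
$$q_j(\eta\cup tu)=q_j(\eta)+t^jq_j(u)$$
and the algebraic independence of $q_2(u),\dots,q_D(u)$. Fix a norm on $\mathcal P_D$. After adjusting $m_k$, we can write $Q_\eta(u)=H^k_\eta(\eta\cup tu)$ with $\|H^k_\eta\|=1$.

Now delete $k+1$ entries, and condition on the last one, $z$, and on the remainder $\eta$. The conditional density of the other $k$ entries can be computed from (11) for either $k$ or $k+1$. So $H^k_{\eta\cup z}$ and $H^{k+1}_\eta$ have positively proportional restrictions. By the bijection and the normalization, they are equal.

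Any two finite index sets lie in a common one. Hence, almost surely, $H=H^{|J|}_{P\setminus J}$ is the same for all finite $J$ with $|J|\ge D+2$.

The pair $(P_0,H)$ is a function of $\eta$ under each $C_k^\mu$. Conditioning on such a function preserves (11), with the same $Q_\eta$. We condition on $(P_0,H)$ and divide the frequencies by $1-P_0$. We may now assume that there is no dust and that $H\in\mathcal P_D$ is nonrandom.

By (11), $H(P)>0$ almost surely. The $\sigma$-finite measure $\nu=\mu/H$ satisfies
$$C_k^\nu=\omega_k\otimes m_k\qquad(k\ge D+2).\tag{13}$$

### Step 3: identifying $\nu$

The measure $\nu$ need not be finite, so (G1) does not apply directly. Fix $k=D+2$. We first show that $\tilde\nu=y_2^k\nu$ is finite.

Expand $H(\eta\cup tu)$ in the $q_j(u)$. One coefficient is a fixed nonzero constant times $t^{\deg H}$. By equivalence of norms in finite dimensions,
$$1\ge\int\prod_i(tu_i)\,dC_k^\mu\ge c\int t^{k+D}\,dm_k$$
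for some $c>0$. By (13), $\tilde\nu$ is a constant multiple of $t^{2k}m_k$, so it is finite.

Put $\bar\eta=\eta/(1-t)$. For bounded $F$ and $\lambda$ of size $n$ with $l$ parts,
$$\int F(t)\,p_{\bar\eta}(\lambda)\,d\tilde\nu=\int\frac{F(t)}{(1-t)^n}\prod_{i\le k}z_i^2\prod_{i\le l}z_{k+i}^{\lambda_i}\;dC_{k+l}^\nu.\tag{14}$$
On the right, $z_1,\dots,z_{k+l}$ are the deleted entries and $t=z_1+\dots+z_k$.

Integrate out the last $l$ entries with their sum fixed. By (13) and (5), the result is $\prod_i(1-\alpha)_{\lambda_i-1}$ times a quantity depending only on $F$, $n$ and $l$. So under the normalized $\tilde\nu$, the law of $\bar\eta$ given $t$ is of Gibbs type. By (G1), $\alpha\ge0$ and this law is a mixture of extreme Gibbs laws.

The functional $\varsigma$ is unchanged by finite deletions. Hence $\varsigma(P)\in(0,\infty)$ exists almost surely, and we may condition further on $\varsigma(P)=s$ and repeat the argument. Then $\varsigma(\bar\eta)=s(1-t)^{-\alpha}$, which determines the extreme law. Thus
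$$m_k=\int\Lambda_{s,t}\,\tau(dt)$$
for some measure $\tau$. Taking $\lambda=(1)$ in (14) and using (13) shows that $\tau$ is absolutely continuous.

Comparison with (3), for $G=G_{\alpha,s}$, gives $C_k^\nu=\vartheta(t)\,C_k^G$ for some function $\vartheta$. Reassembling $x$ shows that $\nu\ll G$. It follows that, $G$-almost surely,
$$\frac{d\nu}{dG}(x)=\vartheta\Big(\sum_{i\in J}x_i\Big)\qquad\text{for every }J\text{ with }|J|=k.$$
Take two disjoint sets $J$, and use (3) with $2k$ in place of $k$. This gives $\vartheta(t)=\vartheta(t')$ for almost every pair with $t+t'<1$. So $\vartheta$ is constant almost everywhere.

Therefore each conditional prior is proportional to $H\,G_{\alpha,s}$. Undoing the conditioning and the rescaling proves (d). The statement about $d=1$ follows from the remark after Proposition 11. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Let $T$ be either statistic in the theorem, and suppose that the discovery probability $a_1$ is a function of $T$. We show that every $a_j(\lambda)=p(\lambda\cup j)/p(\lambda)$ is a function of $T$. We use induction on $|\lambda|+j$, and then on $j$.

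Put $b_i=p(\lambda+e_i)/p(\lambda)$. Consistency of $p$ at $\lambda\cup j$ gives
$$a_{j+1}(\lambda)=a_j(\lambda)\,[1-a_1(\lambda\cup j)]-\sum_ib_i\,a_j(\lambda+e_i).$$
The first term is determined by $T(\lambda)$.

If $\lambda_i=l\le r$, then $b_i=a_{l+1}(\lambda\setminus l)/a_l(\lambda\setminus l)$. By induction, $T(\lambda)$ and $l$ determine the corresponding summand, and $T(\lambda)$ records how many such summands there are.

For the parts greater than $r$, the value $T(\lambda+e_i)$ is the same for all $i$ and is determined by $T(\lambda)$. Their total weight is $1-a_1(\lambda)-\sum_{\lambda_i\le r}b_i$. So their contribution is also determined, and the induction is complete.

By Proposition 6, $T$ is sufficient. Theorem 1 with $d=1$ proves necessity in (i). The converse follows from (1).

In case (ii), the samples $(j,j)$ and $(2j)$ have the same posterior for $j>r$. So
$$y_j^2\mu=c\,y_{2j}\mu.\tag{15}$$
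Since $h_j=1$ in (9), this forces $g$ to be a scalar. Equation (10) gives $b_0=0$, and hence $\alpha=0$.

Identity (15) persists after conditioning on $(P_0,\varsigma)$, because deletion changes neither. Comparing total masses gives $s\,\Gamma(j)^2/\Gamma(2j)=c$, so $s$ is constant.

Conversely, for $\alpha=0$ and constant $s$, formula (6) gives $p(\lambda)=V(n,M_1)\prod_i s\,(\lambda_i-1)!$. Proposition 6 applies. ∎

## 7. Proof of Theorem 3

Let $\lambda\sim\lambda'$, with $y^\lambda\mu=c\,y^{\lambda'}\mu$. Then $F=(y^\lambda-cy^{\lambda'})^2$ lies in $I$. Write $F=\sum_\kappa F_\kappa y^\kappa$. All these $\kappa$ have the same size $m$ and the same number $l$ of parts.

In a sample of size $N$, let $Z_\kappa$ count the ordered choices of distinct blocks of sizes $\kappa_1,\dots,\kappa_l$, with an ordering of the elements in each chosen block. Exchangeability gives
$$\mathbb E[K^{-l}Z_\kappa]=\frac{N!}{(N-m)!}\sum_\pi(K(\pi)+l)^{-l}\,p(\pi\cup\kappa),$$
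where $\pi$ ranges over the set partitions of $N-m$ points. Since $F\in I$, we get $\mathbb E[K^{-l}\sum_\kappa F_\kappa Z_\kappa]=0$.

The integrand differs by $O(1/K)$ from $F$ evaluated at $y_j=j!\,M_j/K$. That value is nonnegative, and its expectation tends to zero because $K\to\infty$.

On $\mathcal R$, Karlin's theorem (see [8]) gives $j!\,M_j/K\to a(1-a)_{j-1}$ almost surely. By Fatou's lemma, almost surely on $\mathcal R$,
$$\prod_i(1-a)_{\lambda_i-1}=c\prod_i(1-a)_{\lambda_i'-1}.\tag{16}$$
This holds simultaneously for the countably many pairs $\lambda\sim\lambda'$.

Suppose two values $a\ne a'$ satisfy all the identities (16). Put $\ell(j)=\log[(1-a)_{j-1}/(1-a')_{j-1}]$. Then $\sum_i\ell(\lambda_i)$ depends only on the class of $\lambda$. If a small sufficient statistic exists, $\Delta\ell(j)=\log(j-a)-\log(j-a')$ is tame, contradicting Lemma 7.

If infinitely many values of $a$ satisfy (16), it is a polynomial identity. The multiplicity of the root $a=j$ on the left is $\#\{i:\lambda_i>j\}$. Together with $K$, these numbers determine $\lambda$, so $\lambda=\lambda'$. ∎

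## 8. Proof of Theorem 4

**Necessity.** Under (2), given $(k,M_1,\dots,M_r)$, the counts greater than $r$ are independent, with common law proportional to $\binom nmW_{n,m}$.

Fix $\varepsilon>0$ that almost surely is not a frequency; this excludes only countably many values. For large $n$, let $N_n$ be the number of counts greater than $\varepsilon n$. Given $(M_1,N_n)$, the ratios $m_l/n>\varepsilon$ are independent with a common nonrandom law $\rho_{n,\varepsilon}$.

Given the frequencies, the sum of the squared errors of their empirical estimates has mean at most $\sum_ip_i/n$. So the point process of ratios above $\varepsilon$ converges in probability to that of the frequencies above $\varepsilon$. Dominated convergence gives $n^{-1}\sum_i[1-(1-p_i)^n]\to0$, so both $k/n$ and $M_1/n$ tend to $c$ in probability.

Pass to a subsequential limit $\rho_\varepsilon$ of $\rho_{n,\varepsilon}$. Given $c$ and their number, the frequencies above $\varepsilon$ are independent with law $\rho_\varepsilon$. Whenever such frequencies can occur, these laws are compatible as $\varepsilon$ varies. They are therefore normalized restrictions of a single measure $\rho$. If there are almost surely no frequencies, take $\rho=0$.

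A point process whose restrictions to an exhausting sequence of sets of finite $\rho$-measure are mixed binomial based on $\rho$ is itself mixed Poisson or mixed binomial based on $\rho$ [11, Theorem 12.4]. Apply this conditionally on $c$. Summability of the frequencies gives $\int p\,d\rho<\infty$.

Now suppose that $V$ depends only on $(n,k)$ and that $\mathbb P(c>0)>0$. Given $k$, the count $N_n$ is binomial with parameters $k$ and a nonrandom $b_n$. Tightness of $N_n$ shows that $nb_n$ is bounded. Along a subsequence, $nb_n\to b$. So, given $c$, the number of frequencies above $\varepsilon$ is Poisson with mean $cb$. This holds for every admissible $\varepsilon$. After scaling $\rho$, the frequency process given $c$ is therefore Poisson with intensity $c\rho$.

**Sufficiency.** Put $W_{n,m}=\int p^m(1-p)^{n-m}\rho(dp)$. Given $c$, the allocation without its private features has an EFPF of the form $v_{n,k}(c)\prod_lW_{n,m_l}/k!$, by Poisson or multinomial thinning. Summing over which singletons are private gives
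$$k!\,\pi_n=\sum_{i=0}^{M_1}\binom{M_1}{i}\,\mathbb E\big[c^ie^{-nc}v_{n,k-i}(c)\big]\,W_{n,1}^{M_1-i}\prod_{m_l\ge2}W_{n,m_l}.$$
This has the form (2). If $c=0$, it has the form $V_{n,k}\prod_lW_{n,m_l}$. If the frequencies are Poisson with intensity $c\rho$, it becomes
$$k!\,\pi_n=\mathbb E\big[c^ke^{-c(n+\psi_n)}\big]\prod_l\big(W_{n,m_l}+\mathbf 1_{m_l=1}\big),\qquad \psi_n=\int[1-(1-p)^n]\,\rho(dp),$$
which again has that form. ∎
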